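\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{Exact Tracking with Bounded Control for Unknown Nonlinear Systems
with a Time-Varying Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonlinear systems whose dynamics are interpolated among strict
feedback pieces by a scheduling variable. For these systems Ord\'o\~nez and
Passino obtained semi-global convergence to a residual set, using the
interpolating functions, the scheduling variable and its derivatives, and the
control directions. We give a single controller that uses none of this
information. From every initial state it brings the state to zero at any
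prescribed rate, or exactly at a prescribed time, with a bounded continuous
input, even if the scheduling variable is only bounded and measurable. The
same controller achieves exact tracking at any prescribed rate with bounded
input, although the uncertainty is unmatched and non-vanishing and no
derivative is measured. For tracking in a system of order $n$ we require
$n-1$ bounded derivatives of the scheduling variable, and we show that this
number cannot be lowered. With one more derivative the input converges to the
ideal control, and its asymptotic amplitude is the least possible. The results
also hold for non-affine pure feedback systems.
\end{abstract}

\section{Introduction}

A direct adaptive controller tries to reproduce an ideal control without
identifying the plant. Ord\'o\~nez and Passino \cite{OP} combined this idea
with backstepping \cite{KKK} for systems with a time-varying structure. They
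proved convergence to a residual set, provided that the state remains in the
region where their function approximators are valid.

Funnel control \cite{IRS} and prescribed performance control later removed
the need for approximators. Bechlioulis and Rovithakis \cite{BR} control
unknown pure feedback systems by a cascade of barrier functions, one for each
state, and unknown control directions are treated in \cite{ZY}. In these
designs the error bound stays away from zero. Funnels that close
asymptotically were introduced for relative degree one \cite{RST,LT}. Berger,
Ilchmann and Ryan \cite{BIR} allow any relative degree $n$ and an unknown
control direction, with funnels that close at most exponentially fast, and
Lanza \cite{La} allows closing in finite time. Both feed back the first $n-1$
derivatives of the tracking error. In an unknown triangular system these
derivatives cannot be computed from the state.

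Two other lines of work give exact convergence. Prescribed-time regulation
\cite{SWHK} has been extended by Zheng et al.\ \cite{Zh} to unstructured
uncertainties and unknown control directions, by means of switched barrier
functions. For tracking, the recent papers \cite{CHLS,GVKB} combine
performance bounds with a robust integral of the sign of the error, which
supplies the asymptotic convergence.

In this paper we let the funnels in the cascade of \cite{BR} close, with
widths $\eps,\eps^2,\dots,\eps^n$. The usual analysis then fails, since it
bounds the derivative of each virtual control by the inverse of a funnel
width. We prove that the virtual controls nevertheless have bounded
derivatives of high enough order to keep the input bounded, however fast
$\eps$ tends to zero. Our regulation result is close in scope to \cite{Zh}.
The main advance is in tracking. To our knowledge, no earlier controller
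attains an arbitrary prescribed rate with bounded input for unknown pure
feedback systems from the state and the reference value alone. We do so with
unknown control directions and under a smoothness condition that is sharp.

\section{Direct Control with Closing Funnels}

We consider the systems
\begin{equation}\label{plant}
  \dot x_i=f_i\big(v_i(t),X_i,x_{i+1}\big),\qquad i=1,\dots,n,\qquad x_{n+1}=u,
\end{equation}
where $X_i=[x_1,\dots,x_i]^\top$, so that $X_{n+1}$ includes the input. The
scheduling signals $v_i:[0,\infty)\to\R^q$ are bounded and Lebesgue
measurable. The output $x_1$ is to follow a reference $r$. The controller has
access to $t$, $X_n(t)$ and $r(t)$ only.

\begin{assumption}\label{ass}
Each $f_i$ is of class $C^n$ on $\R^q\times\R^{i+1}$, the derivative
$\partial f_i/\partial x_{i+1}$ never vanishes, and
$x_{i+1}\mapsto f_i(v,X_i,x_{i+1})$ maps $\R$ onto $\R$ for every $(v,X_i)$.
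\end{assumption}

The sign $\sigma_i^*$ of $\partial f_i/\partial x_{i+1}$ is then constant. It
is unknown to the controller. The class of \cite{OP} is the special case
\[
  v_i=v,\qquad
  f_i=\sum_{j=1}^R\rho_j(v)\big(\phi_i^j(X_i)+\psi_i^j(X_i)x_{i+1}\big),
\]
where we read the smoothness required there as $C^n$.

Let $W^{k,\infty}$ denote the functions whose weak derivatives of orders
$0,\dots,k$ are essentially bounded. We treat two situations, with
$N\in\{n,n+1\}$ in the first.
\begin{itemize}
\item[(T$_N$)] \emph{Tracking:} $r\in W^{N,\infty}$ and
  $v_i\in W^{N-i,\infty}$ for $i=1,\dots,n$.
\item[(R)] \emph{Regulation:} $r=0$ and $f_i(v,0,0)=0$ for all $v$ and $i$.
\end{itemize}
With $r=0$, the hypotheses of \cite[Theorem 1]{OP} imply both (T$_n$) and (R).
Condition (R) permits arbitrary switching among the pieces.

The equation $f_i(v,X_i,a)=y$ has a unique solution $a=F_i(v,X_i,y)$, and
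$F_i$ is $C^n$ by the implicit function theorem. Under (T$_N$) we define the
\emph{ideal state} and the \emph{ideal control} by
\begin{equation}\label{ideal}
  x_1^*=r,\qquad x_{i+1}^*=F_i(v_i,X_i^*,\dot x_i^*),\qquad u^*=x_{n+1}^*.
\end{equation}
By induction, $x_i^*\in W^{N+1-i,\infty}$. These signals are used only in the
analysis.

The designer chooses a horizon $t_f\in(0,\infty]$ and a smooth function
$\eps:I\to(0,1]$ on $I=[0,t_f)$. We require that $\eps,\dots,\eps^{(n+1)}$ be
bounded and that
\begin{equation}\label{eta}
  \eta(t):=\sum_{l=0}^n|\eps^{(l)}(t)|\to0\qquad\text{as }t\to t_f.
\end{equation}
Examples are $e^{-t}$ and $e^{-t^2}$ for $t_f=\infty$, and $(1-t/t_f)^{n+1}$
for $t_f<\infty$. Any rate can be imposed. Indeed, let $\beta>0$ be continuous
on $I$, and let $(\varphi_k)_{k\ge1}$ be a smooth, locally finite partition of
unity on $I$ with compact supports. Choose $\gamma_k>0$ with
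$\gamma_k\sum_{l\le n+1}|\varphi_k^{(l)}|\le2^{-k}\min\{1,\beta\}$ on $I$.
Then $\eps=\sum_k\gamma_k\varphi_k$ is admissible and $\eps\le\eta\le\beta$.

The designer also chooses a finite $T\in(0,t_f/2]$ and a smooth
$\chi:[0,\infty)\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Put
\[
  \chi_\tau(t)=\chi\Big(\frac{t-\tau}{\min\{T,(t_f-\tau)/2\}}\Big),\qquad
  h(s)=\frac{s}{1-s^2},\qquad \eps_i=\eps^i .
\]
Thus $\chi_\tau$ vanishes from some time before $t_f$ onwards, and $h'\ge1$ on
$(-1,1)$. The controller is, for $i=1,\dots,n$,
\begin{equation}\label{ctrl}
\begin{gathered}
  \alpha_0=r+\big(x_1(0)-r(0)\big)\chi_0,\qquad
  z_i=x_i-\alpha_{i-1},\qquad s_i=z_i/\eps_i,\\
  \alpha_i=b_i\chi_{\tau_i}-\sigma_ih(s_i),\qquad u=\alpha_n .
\end{gathered}
\end{equation}
We set $z_{n+1}=s_{n+1}=0$. Level $i$ has piecewise constant variables
$\sigma_i,b_i,\tau_i,\lambda_i$, with initial values
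\[
  \sigma_i=1,\qquad \tau_i=0,\qquad b_i=x_{i+1}(0)\ \ (i<n),\qquad b_n=0,
  \qquad \lambda_i=2|b_i|+1 .
\]
This choice makes every $s_i(0)$ zero. When $|h(s_i)|$ reaches $\lambda_i$,
level $i$ \emph{switches}:
\begin{equation}\label{switch}
  \sigma_i^+=-\sigma_i,\qquad \tau_i^+=t,\qquad
  b_i^+=b_i\chi_{\tau_i}(t)-2\sigma_ih(s_i),\qquad \lambda_i^+=5\lambda_i .
\end{equation}
A switch leaves $\alpha_i$ unchanged, and hence every $s_j$ as well. It also
preserves the inequality $|b_i|\le\lambda_i/2$.

The barrier cascade in \eqref{ctrl} is that of \cite{BR}. Starting with zero
errors is a form of the trajectory initialization of \cite{KKK,OP}, and
switching at growing thresholds is a classical device; see \cite{MD,Zh}.
Giving the levels different time scales follows the idea of singular
perturbation design \cite{KKO}, although we use no result of that theory.

\subsection{Exact Convergence Theorem}

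\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, together with {\rm(T$_n$)} or {\rm(R)}. For
every $X_n(0)\in\R^n$, the closed loop \eqref{plant}, \eqref{ctrl},
\eqref{switch} has a unique solution on $I$. There are finitely many switches,
$u$ is continuous, the signals $X_n,u,\alpha_i,b_i,\lambda_i$ are bounded, and
\begin{equation}\label{funnel}
  \big|x_1(t)-r(t)-\big(x_1(0)-r(0)\big)\chi_0(t)\big|<\eps(t),\qquad t\in I.
\end{equation}
Moreover, there is a constant $C$ for which the following hold on $I$.
\begin{itemize}
\item[(i)] Under {\rm(T$_n$)}, $|X_n-X_n^*|\le C\eta$.
\item[(ii)] Under {\rm(T$_{n+1}$)}, also $|u-u^*|\le C\eta$, and $\dot u$ is
  essentially bounded.
\item[(iii)] Under {\rm(R)}, $|X_n|+|u|\le C\eps^{n+1}$. If $t_f<\infty$, then
  the state reaches the origin at $t_f$ and stays there with $u=0$.
\end{itemize}
\end{theorem}

\begin{proof}
The proof has six steps. Relations involving derivatives hold almost
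everywhere, constants in $O(\cdot)$ do not depend on $t$, and $\|\cdot\|$ is
the largest absolute value of the components of a vector.

Between switches the closed loop is measurable in $t$, locally bounded, and
locally Lipschitz in $X_n$ on the set where all $|s_i|<1$. So there is a unique
maximal Carath\'eodory solution, with finitely many switches on each compact
subinterval of its domain. Along it $|z_i|<\eps_i$, which gives
\eqref{funnel}, and
\begin{equation}\label{sdot}
  \eps_i\dot s_i=f_i(v_i,X_i,\alpha_i+z_{i+1})-\dot\alpha_{i-1}-\dot\eps_is_i .
\end{equation}

\medskip\noindent\emph{Step 1: one level.}
We claim that if $X_i$ and $\dot\alpha_{i-1}$ are bounded on an interval
$[0,\omega)$ of existence, then level $i$ switches finitely often there.
Consequently $\sup|s_i|<1$, and $\alpha_i$ and $x_{i+1}$ are bounded.

As $a\to\pm\infty$, we have $\sigma_i^*f_i(v,X_i,a)\to\pm\infty$
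monotonically. By Dini's theorem this is uniform for $(v,X_i)$ in compact
sets. Hence \eqref{sdot} gives a constant $A$ such that
\begin{equation}\label{A}
  \sgn\dot s_i=\sigma_i^*\sgn\alpha_i\qquad\text{whenever }|\alpha_i|\ge A .
\end{equation}
If there were infinitely many switches, one of them would produce
$\sigma_i=\sigma_i^*$ and $\lambda_i\ge4A$. Consider the time between this
switch and the next. Whenever $|h(s_i)|\ge3\lambda_i/4$, the bound
$|b_i|\le\lambda_i/2$ gives $|\alpha_i|\ge A$ and
$\sgn\alpha_i=-\sigma_i^*\sgn s_i$, so $|s_i|$ decreases. Since $|h(s_i)|$
starts at $\lambda_i/5$, it never exceeds $3\lambda_i/4$. The next switch
therefore never occurs, a contradiction.

\medskip\noindent\emph{Step 2: existence on $I$.}
Let the solution exist on $[0,\omega)$ with $\omega<t_f$, so that $\eps$ is
bounded away from zero there. Both $x_1=\alpha_0+z_1$ and $\dot\alpha_0$ are
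bounded. If $X_i$ and $\dot\alpha_{i-1}$ are bounded, then Step 1 bounds
$X_{i+1}$, and \eqref{sdot} bounds $\dot s_i$ and hence $\dot\alpha_i$. By
induction there are finitely many switches, and the solution remains in a
compact subset of the domain of the closed loop. It can therefore be continued
past $\omega$. Thus the solution exists on $I$, and each $\alpha_i$ is
Lipschitz on compact subintervals of $I$.

From now on $J$ denotes an interval $[t_0,t_f)$ with $t_0\ge T$, so that
$\alpha_0=r$ on $J$. We call level $j$ \emph{settled} on $J$ if $\sigma_j$ is
constant, $\alpha_j=-\sigma_jh(s_j)$ and $\sup|s_j|<1$ there. A level that
switches finitely often is settled on some $J$. Its final sign need not be
$\sigma_j^*$, because the solution may follow an unstable motion forever. The
next step allows for both signs.

\medskip\noindent\emph{Step 3: a maximum principle.}
Let $y_1,\dots,y_p$ be locally absolutely continuous on $J$, and put $y_0=0$.
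Suppose that there are constants $a,K,\kappa>0$ and $k_j\ge1$ such that
\begin{equation}\label{mp}
  |\eps^{k_j}\dot y_j-a_jy_j|\le K\big(1+|y_{j-1}|+\eta\|y\|\big),\qquad
  \|y\|\le K\eps^{-\kappa},
\end{equation}
where each function $a_j$ satisfies either $a_j\ge a$ throughout $J$ or
$a_j\le-a$ throughout $J$. We claim that $y$ is bounded, by a constant that
depends only on $p,a,K,\kappa,t_0$ and the function $\eps$.

Define $\mu_0=0$ and $a\mu_j=K\mu_{j-1}+3$. Choose $t_1\in J$ so that
$(K+\kappa+1)\eta\max_j\mu_j\le1$ on $[t_1,t_f)$. For $\delta>0$ put
$E=1+\delta\eps^{-\kappa-1}$ and $Y=y/E$. Since
$\eps^{k_j}|\dot E|/E\le(\kappa+1)\eta$,
\begin{equation}\label{mpY}
  |\eps^{k_j}\dot Y_j-a_jY_j|\le K(1+|Y_{j-1}|)+(K+\kappa+1)\eta\|Y\| .
\end{equation}
The second bound in \eqref{mp} gives $Y\to0$ as $t\to t_f$. Hence
$M=\max\{|Y_j(t)|/\mu_j:\ 1\le j\le p,\ t\ge t_1\}$ is attained, say at
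$(j,t^*)$.

Suppose that $M>K$ and $t^*>t_1$. On $[t_1,t_f)$ the right side of \eqref{mpY}
is at most $M(K\mu_{j-1}+2)$, whereas $a|Y_j(t^*)|=M(K\mu_{j-1}+3)$. Near
$t^*$, therefore, $\dot Y_j$ has the fixed nonzero sign of $a_jY_j$. So $Y_j$
is strictly monotone near $t^*$, which is impossible at an interior maximum of
$|Y_j|$. It follows that $M\le\max\{K,\max_j|y_j(t_1)|/\mu_j\}$. We let
$\delta\to0$ and use the second bound in \eqref{mp} on $[t_0,t_1]$ to obtain
the claim.

\medskip\noindent\emph{Step 4: derivative bounds under} (T$_N$).
We prove the following statement for $m=1,\dots,N$.
\begin{itemize}
\item[(H$_m$)] On some $J$, every level $1\le j\le\min\{m,n\}$ is settled and
  $s_j\in W^{m-j,\infty}(J)$.
\end{itemize}
Step 1 gives (H$_1$). Let $2\le m\le N$, and work on an interval $J$ given by
(H$_{m-1}$).

The vector $X_m$ is bounded, because $x_{j+1}=\alpha_j+z_{j+1}$, and it is
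locally Lipschitz by Step 2. If $X_{j+1}$ has $k\le m-j$ bounded derivatives,
then \eqref{plant} shows that $x_j$ has $k+1$, since $v_j\in W^{m-j,\infty}$.
The same holds locally. Induction on $k$ gives
\begin{equation}\label{reg}
  x_j\in W^{m-j,\infty}(J)\cap W^{m-j+1,\infty}_{\rm loc}(J),\qquad 1\le j\le m.
\end{equation}
Since $s_j=(x_j-\alpha_{j-1})/\eps_j$, induction on $j$ gives
$s_j\in W^{m-j+1,\infty}_{\rm loc}(J)$ for $j<m$. This justifies the
differentiations below.

Put
\[
  w_j=s_j^{(m-j)},\quad P_j=\eps_jw_j\quad(1\le j\le m),\qquad
  c_j=\sigma_jh'(s_j)\quad(1\le j<m),
\]
and $c_0=w_0=0$. Then $|w_m|\le1$ and $P_m=z_m$. For $1\le j<m$ the function
$c_j$ is bounded, has one sign, and satisfies $|c_j|\ge1$. Our aim is to bound
$w$.

Let $1\le j<m$ and $k=m-j$. By (H$_{m-1}$), the derivatives of $s_j$ of order
less than $k$ are bounded. The chain and product rules therefore give
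\begin{equation}\label{jets}
  \alpha_j^{(k)}=-c_jw_j+O(1),\qquad z_j^{(k)}=P_j+O(1),\qquad
  z_j^{(k+1)}=\dot P_j+O(1+\eta|w_j|).
\end{equation}
The first relation also holds for $j=0$, $k=m$, because $r^{(m)}$ is bounded.
Furthermore, $z_j^{(k)}=x_j^{(k)}-\alpha_{j-1}^{(k)}$ is bounded by
\eqref{reg} and (H$_{m-1}$). Hence all the $P_j$ are bounded.

For $1\le j<m$ we now construct a locally absolutely continuous $Q_j$ with
\begin{equation}\label{Q}
  Q_j=P_j+O(|P_{j+1}|),\qquad
  \dot Q_j=-g_jc_jw_j+c_{j-1}w_{j-1}+O(1+\eta\|w\|).
\end{equation}
Here $g_j$ is $\partial f_j/\partial x_{j+1}$ evaluated along a bounded curve.
It is therefore bounded, has one sign, and is bounded away from zero.

First let $j\le m-2$, and evaluate $g_j$ at $(v_j,X_{j+1})$. Differentiate the
$j$th plant equation $k=m-j$ times. By \eqref{reg}, all terms are bounded
except the one containing $x_{j+1}^{(k)}$. Thus
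\[
  z_j^{(k+1)}=g_j\big(\alpha_j^{(k)}+z_{j+1}^{(k)}\big)-\alpha_{j-1}^{(k+1)}+O(1).
\]
Applying \eqref{jets} with the indices $j-1$, $j$ and $j+1$, we find
\[
  \dot P_j-g_j\dot P_{j+1}=-g_jc_jw_j+c_{j-1}w_{j-1}+O(1+\eta\|w\|).
\]
Since $j+1\le m-1$, \eqref{reg} also shows that $\dot g_j$ is bounded. So
$\dot g_jP_{j+1}=O(1)$, and $Q_j=P_j-g_jP_{j+1}$ satisfies \eqref{Q}.

For $j=m-1$, evaluate $g_j$ at $(v_j,X_j,\alpha_j)$ and take
\[
  Q_j=f_j(v_j,X_j,\alpha_j)-\dot\alpha_{j-1}-\dot\eps_js_j .
\]
Here $P_j=\eps_j\dot s_j$, so \eqref{sdot} gives $Q_j=P_j+O(|z_m|)$. As
$\dot v_j$ and $\dot X_j$ are bounded,
$\dot Q_j=g_j\dot\alpha_j-\ddot\alpha_{j-1}-\dot\eps_jw_j+O(1)$. With
\eqref{jets}, this gives \eqref{Q} again.

Set $y_j=Q_j/\eps_j$ for $1\le j<m$, and $y_0=0$. Because
$\eps_{j+1}/\eps_j=\eps$, we have $y_j=w_j+O(\eps|w_{j+1}|)$. Back
substitution from $|w_m|\le1$ gives $\|w\|=O(1+\|y\|)$, and therefore
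$w_j=y_j+O(\eta(1+\|y\|))$. Consequently
\[
  \eps_j\dot y_j=\dot Q_j-\dot\eps_jy_j
  =-g_jc_jy_j+c_{j-1}y_{j-1}+O(1+\eta\|y\|).
\]
Also $\|y\|=O(\eps^{-n})$, since the $Q_j$ are bounded. Step 3 shows that $y$
is bounded, and hence so is $w$.

Thus $s_j\in W^{m-j,\infty}(J)$ for all $j<m$. In particular
$\dot\alpha_{m-1}$ is bounded on $J$, and so on $I$ by Step 2. If $m\le n$,
Step 1 now applies to level $m$, which is settled on a smaller $J$. This proves
(H$_m$). Statement (H$_n$) gives finitely many switches and bounded signals,
and (H$_{n+1}$) gives the bound on $\dot u$.

\medskip\noindent\emph{Step 5: convergence under} (T$_N$).
Put $e=x_1-r$. We first show that any solution of \eqref{plant} with bounded
$X_{n+1}$ satisfies
\begin{equation}\label{flat}
  |X_N-X_N^*|=O(D),\qquad D=\sum_{k=0}^{N-1}|e^{(k)}| .
\end{equation}
As in \eqref{reg}, such a solution has $x_i\in W^{n+1-i,\infty}$. We show by
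induction on $i$ that $(x_i-x_i^*)^{(k)}=O(D)$ whenever $i+k\le N$. This is
clear for $i=1$. For the induction step, differentiate both
$x_{i+1}=F_i(v_i,X_i,\dot x_i)$ and its counterpart in \eqref{ideal} $k$ times,
where $k\le N-i-1$. The two results are values of the same $C^1$ function at
bounded arguments, and these arguments differ by $O(D)$. This proves
\eqref{flat}.

In the closed loop $e=\eps s_1$ on $J$, and $s_1\in W^{N-1,\infty}(J)$ by
(H$_N$). The product rule gives $D=O(\eta)$. This proves (i) and (ii) on $J$.
They extend to $I$ because $\eta$ has a positive minimum on $[0,t_0]$.

\medskip\noindent\emph{Step 6: regulation.}
Assume (R). Level $1$ is settled on some $J$ by Step 1. Let $2\le m\le n+1$,
and suppose that levels $1,\dots,m-1$ are settled on $J$. Then $X_m$ is
bounded. We cannot differentiate $v_j$, so we rescale instead. Put
\[
  \pi_j=\prod_{l=j+1}^m\eps^l\quad(0\le j\le m),\qquad
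  w_j=\frac{s_j}{\pi_j}\quad(1\le j\le m),\qquad
  c_j=\frac{\sigma_j}{1-s_j^2}\quad(1\le j<m),
\]
with $c_0=w_0=0$. Again $|w_m|\le1$. For $1\le j\le m$,
\begin{equation}\label{xw}
  x_j=\alpha_{j-1}+z_j=\pi_{j-1}(w_j-c_{j-1}w_{j-1}),\qquad\text{so}\qquad
  |X_j|=O(\eps\pi_j\|w\|).
\end{equation}
Let $j<m$. By (R) and the mean value theorem,
$f_j(v_j,X_j,x_{j+1})=g_jx_{j+1}+O(|X_j|)$, where $g_j$ is bounded, has one
sign, and is bounded away from zero. Hence \eqref{sdot} becomes
\begin{equation}\label{sreg}
  \eps_j\dot s_j=\pi_jg_j(w_{j+1}-c_jw_j)+O(\eta\pi_j\|w\|)-\dot\alpha_{j-1}.
\end{equation}
We have $\dot\alpha_0=0$, $\dot\alpha_j=O(|\dot s_j|)$ and
$\pi_j/\eps_j=\eps\pi_{j+1}$. Induction on $j$ in \eqref{sreg} therefore gives
\begin{equation}\label{areg}
  \dot\alpha_j=O(\eps\pi_{j+1}\|w\|),\qquad 0\le j<m .
\end{equation}
Insert this in \eqref{sreg} and use $\eps_j\dot\pi_j/\pi_j=O(\eta)$. The result
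is
\[
  \eps_j\dot w_j=-g_jc_jw_j+g_jw_{j+1}+O(\eta\|w\|),\qquad 1\le j<m .
\]
Since $|w_j|\le1/\pi_j$ and $|w_m|\le1$, Step 3 applies to $y_j=w_{m-j}$,
$1\le j<m$. So $w$ is bounded.

If $m\le n$, then \eqref{areg} and Step 2 bound $\dot\alpha_{m-1}$ on $I$, and
Step 1 settles level $m$. By induction every level is settled. For $m=n+1$,
\eqref{xw} gives $|X_{n+1}|=O(\pi_n)=O(\eps^{n+1})$ on $J$, and hence on $I$.
Finally, if $t_f<\infty$ and $u=0$ from $t_f$ onwards, the state remains at the
origin by (R) and uniqueness. This proves (iii).
\end{proof}

\begin{remark}
Theorem \ref{main} replaces the residual set of \cite{OP} by a single point,
and it makes no assumption that the state remains in a given compact set. The
controller does not use $R$, $\rho_j$, $v$, the control directions, or any
bound on the plant. Part (ii) shows that the ideal control is recovered without
an approximator. Some regularity beyond (T$_n$) is needed for this, since under
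(T$_n$) the signal $u^*$ may have recurring jumps while $u$ is continuous.
\end{remark}

\begin{remark}
No controller $\dot\xi=G(t,x,\xi)$, $u=H(t,x,\xi)$ with $G$ and $H$ continuous
on the whole space can be global for the entire class, even for $n=1$. To see
this, take $x(0)=1$ and $\xi(0)=\xi_0$, and let
\[
  B(x)=1+\max\{|G(t,x,\xi)|+|H(t,x,\xi)|:\ 0\le t\le1,\ |\xi-\xi_0|\le1\}.
\]
Choose a smooth $\phi$ with $\phi(0)=0$ and $\phi(x)\ge3x^2B(x)$ for $x\ge1$,
and consider $\dot x=\phi(x)+u$. While $t\le1$ and $|\xi-\xi_0|\le1$, we have
$\dot x\ge2x^2B(x)$. So $dt/dx$ and $|d\xi/dx|$ are both at most $1/(2x^2)$,
and $x$ escapes to infinity by time $1/2$. A fixed controller of the form used
in \cite[Theorem 1]{OP} is thus never global for all plants in the class.
\end{remark}

\subsection{Performance Analysis: $\mathcal L_\infty$ Bounds and Optimality}

The output transient is set directly by \eqref{funnel}. The tracking error
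stays within $\eps$ of the profile $(x_1(0)-r(0))\chi_0$. It therefore
overshoots zero by less than $\eps$, and its magnitude is less than $\eps(t)$
for $t\ge T$. When the control directions are known, as in \cite{OP}, no
switching is needed and the remaining bounds are uniform.

\begin{theorem}\label{unif}
In \eqref{ctrl} set $\sigma_i=\sigma_i^*$, and omit \eqref{switch}. Then
Theorem \ref{main} remains valid. The constant $C$ and the bounds on $X_n$ and
$u$ depend only on the functions $f_i$, the design choices, and upper bounds
for $|X_n(0)|$ and for the norms of $r$ and $v_i$ in {\rm(T$_N$)}. Under
{\rm(R)}, the $\mathcal L_\infty$ norms of the $v_i$ suffice.
\end{theorem}

\begin{proof}
Let $A$ be as in \eqref{A}, and put $\Lambda=\max\{4A,2|b_i|+1\}$. Since
$s_i(0)=0$, the argument of Step 1 with $\Lambda$ in place of $\lambda_i$ gives
$|h(s_i)|\le3\Lambda/4$. Step 2 then applies unchanged and gives uniform bounds
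on $[0,T]$. In Steps 4--6 we may take $J=[T,t_f)$ throughout. Each constant in
those steps is a bound for $f_i$, $F_i$, $h$ or their derivatives, or for
$1/|\partial f_i/\partial x_{i+1}|$, on a compact set fixed earlier in the
induction, combined with the stated data. The bound supplied by Step 3 depends
only on such constants.
\end{proof}

We next show that neither the smoothness hypothesis nor the asymptotic size of
the input can be improved. The comparison is with all inputs, including those
computed from full knowledge of the plant and of the future.

\begin{theorem}\label{sharp}
Let $t_f=\infty$.
\begin{itemize}
\item[(a)] Fix $1\le i<n$, a bounded measurable $1$-periodic function $v$, and
  $r=1$. Consider
  \[
    \dot x_i=x_{i+1}+v\,x_1,\qquad \dot x_j=x_{j+1}\quad(j\ne i).
  \]
  A bounded input that makes $x_1-r\to0$ exists if and only if
  $v\in W^{n-i,\infty}$, up to a change on a null set. For the chain of $n$
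  integrators and a continuous $1$-periodic $r$, such an input exists if and
  only if $r\in W^{n,\infty}$.
\item[(b)] Let Assumption \ref{ass} and {\rm(T$_{n+1}$)} hold, and let $u$ be
  the input in Theorem \ref{main}. Every bounded solution
  $(\tilde X_n,\tilde u)$ of \eqref{plant} with $\tilde x_1-r\to0$ satisfies
  \[
    \operatorname*{ess\,lim\,sup}_{t\to\infty}|\tilde u(t)|\ \ge\
    \limsup_{t\to\infty}|u^*(t)|\ =\ \limsup_{t\to\infty}|u(t)| .
  \]
\end{itemize}
\end{theorem}

The plant in (a) interpolates between two linear strict feedback pieces with
weights $v$ and $1-v$. The case $i=1$ shows that the $n-1$ derivatives of $v$
assumed in \cite{OP} are exactly what bounded-input tracking requires.

\begin{proof}
(a) Sufficiency follows from Theorem \ref{main}. For necessity, note that
$x_1^{(n)}=u+(vx_1)^{(n-i)}$ in the sense of distributions. Apply this identity
to $\varphi(\cdot-k)$, where $\varphi$ is a test function and the integer $k$
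tends to infinity. Since $x_1\to1$ and $v$ is periodic, we obtain
\[
  \Big|\int v\,\varphi^{(n-i)}\,dt\Big|\le\|u\|_\infty\int|\varphi|\,dt .
\]
Hence $v^{(n-i)}\in L^\infty$, and periodicity gives $v\in W^{n-i,\infty}$. For
the chain of integrators, apply the same argument to $(x_1-r)^{(n)}=u-r^{(n)}$.

(b) The equality follows from Theorem \ref{main}(ii). As in Step 5, the
function $e=\tilde x_1-r$ belongs to $W^{n,\infty}$. The Landau--Kolmogorov
inequality
$\|e^{(k)}\|_\infty\le C_n\|e\|_\infty^{1-k/n}\|e^{(n)}\|_\infty^{k/n}$,
applied on the half-lines $[t,\infty)$, gives $e^{(k)}\to0$ for $k<n$. By
\eqref{flat} with $N=n$, we have $\tilde X_n-X_n^*\to0$.

Suppose that the asserted inequality fails. Then there are $M\ge0$, $\delta>0$
and $t_k\to\infty$ such that $|\tilde u|\le M$ almost everywhere for large $t$,
while $|u^*(t_k)|\ge M+2\delta$. Since $u^*$ is Lipschitz, there is $\theta>0$
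such that on each $[t_k,t_k+\theta]$ it has one sign and $|u^*|\ge M+\delta$.
By the mean value theorem,
\[
  \frac{d}{dt}(\tilde x_n-x_n^*)=g\,(\tilde u-u^*)+o(1),
\]
where $g$ has one sign and $|g|\ge c>0$. Thus $\tilde x_n-x_n^*$ changes by at
least $c\delta\theta-o(1)$ over each of these intervals. This contradicts its
convergence to zero.
\end{proof}

\section{Conclusions}

We have shown that one controller, which knows only the order of the plant,
solves the regulation and tracking problems of \cite{OP} globally and exactly.
It does so at any prescribed rate and with a bounded continuous input.
Regulation needs no smoothness of the scheduling variable. Tracking needs $n-1$
bounded derivatives, and fewer do not suffice. With one further derivative of
the scheduling variable and of the reference, the input converges to the ideal
control.

Some questions remain. When the control directions are unknown, our bounds hold
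for each solution, but we have not proved that they are uniform over bounded
sets of data. Theorem \ref{sharp}(a) shows that the smoothness orders are sharp
for the class; it does not decide what feedback can achieve when a rough
scheduling signal happens to admit a bounded ideal control. For a finite
horizon, the tracking result says nothing about times after $t_f$. Finally, as
with every closing funnel, the factors $1/\eps_i$ are unbounded, so the results
assume exact measurements and do not address sensor noise.

\begin{thebibliography}{99}

\bibitem{OP}
R.~Ord\'o\~nez and K.~M. Passino, ``Adaptive control for a class of nonlinear
systems with a time-varying structure,'' \emph{IEEE Trans. Automatic Control},
vol.~46, 2001. Preprint on arXiv, July 2000.

\bibitem{KKK}
M.~Krsti\'c, I.~Kanellakopoulos, and P.~Kokotovi\'c, \emph{Nonlinear and
Adaptive Control Design}. New York: Wiley, 1995.

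\bibitem{IRS}
A.~Ilchmann, E.~P. Ryan, and C.~J. Sangwin, ``Tracking with prescribed
transient behaviour,'' \emph{ESAIM: Control, Optimisation and Calculus of
Variations}, vol.~7, pp.~471--493, 2002.

\bibitem{BR}
C.~P. Bechlioulis and G.~A. Rovithakis, ``A low-complexity global
approximation-free control scheme with prescribed performance for unknown pure
feedback systems,'' \emph{Automatica}, vol.~50, pp.~1217--1226, 2014.

\bibitem{ZY}
J.-X. Zhang and G.-H. Yang, ``Prescribed performance fault-tolerant control of
uncertain nonlinear systems with unknown control directions,'' \emph{IEEE
Trans. Automatic Control}, vol.~62, pp.~6529--6535, 2017.

\bibitem{RST}
E.~P. Ryan, C.~J. Sangwin, and P.~Townsend, ``Controlled functional
differential equations: approximate and exact asymptotic tracking with
prescribed transient performance,'' \emph{ESAIM: Control, Optimisation and
Calculus of Variations}, vol.~15, pp.~745--762, 2009.

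\bibitem{LT}
J.~G. Lee and S.~Trenn, ``Asymptotic tracking via funnel control,'' in
\emph{Proc. 58th IEEE Conf. on Decision and Control}, 2019.

\bibitem{BIR}
T.~Berger, A.~Ilchmann, and E.~P. Ryan, ``Funnel control of nonlinear
systems,'' \emph{Mathematics of Control, Signals, and Systems}, vol.~33,
pp.~151--194, 2021. arXiv:2007.10123.

\bibitem{La}
L.~Lanza, ``Exact output tracking in prescribed finite time via funnel
control,'' \emph{Automatica}, 2024.

\bibitem{SWHK}
Y.~Song, Y.~Wang, J.~Holloway, and M.~Krsti\'c, ``Time-varying feedback for
regulation of normal-form nonlinear systems in prescribed finite time,''
\emph{Automatica}, vol.~83, pp.~243--251, 2017.

\bibitem{Zh}
S.~Zheng, S.~Wang, X.~Chen, and Y.~Xie, ``Logic-based switching finite-time
stabilization with applications in mechanical systems,'' arXiv:2001.11200,
2020.

\bibitem{CHLS}
L.~Cao, X.~Huang, M.~Lv, and Y.~Song, ``Achieving asymptotic tracking yet
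accommodating more generalized performance specifications via
approximation-free approach,'' 2026.

\bibitem{GVKB}
A.~K. Gkesoulis, C.~K. Verginis, G.~C. Karras, and C.~P. Bechlioulis,
``Integrating prescribed performance and RISE control for asymptotic tracking
of uncertain high-order nonlinear systems,'' arXiv:2610.04465, 2026.

\bibitem{MD}
D.~E. Miller and E.~J. Davison, ``An adaptive controller which provides an
arbitrarily good transient and steady-state response,'' \emph{IEEE Trans.
Automatic Control}, vol.~36, pp.~68--81, 1991.

\bibitem{KKO}
P.~Kokotovi\'c, H.~K. Khalil, and J.~O'Reilly, \emph{Singular Perturbation
Methods in Control: Analysis and Design}. London: Academic Press, 1986.

\end{thebibliography}

\end{document}
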